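\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Ergodic Fading Interference Channels with $K$ Users: Sum-Capacity, Diversity, and Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tradeoff between sum-capacity, power and fading diversity is determined for Gaussian interference channels with $K\geq3$ users and channel state information at all nodes. Let the channel have $L$ equiprobable generic fading states with bounded gains, let $P$ be the power, and let $N=K^2-3K+1$. The sum-capacity is shown to fall short of $\frac K2\log P$ by $\Theta\big(((\log P)^N/L)^{1/(N+1)}\big)+O(1)$, with constants independent of both $L$ and $P$. The converse holds for all codes of all block lengths. It follows that the shortfall is bounded exactly when $L$ is at least of order $(\log P)^N$. It also follows that separable coding increases the shortfall by a factor of order $L^{1/(N+1)}$ at high power. The optimal order is achieved by evaluating each integer polynomial of a codebook at many fading states. For $1\ll L\ll(\log P)^N$, neither the standard vector space scheme nor alignment within each state attains this order. The proofs rest on an outer bound valid for every bounded fading distribution and on a Diophantine approximation theorem that is uniform in the number of points.
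\end{abstract}

\section{Introduction}

An ergodic fading interference channel (IFC) is a family of interference channels, one for each fading state, that the same users share. Sankar, Shang, Erkip and Poor \cite{SSEP} studied two questions about it: what its sum-capacity is, and whether \emph{separable} coding, with an independent code in each state, achieves it. They found the sum-capacity of several two-user sub-classes and showed that joint coding is needed in general. With two users and gains confined to a fixed range, the advantage of joint coding stays bounded as the power $P$ grows.

With $K\geq3$ users the fading states have another use, which is to align interference. For fixed gains the sum-capacity is at most $\frac K2\log P+O(1)$ \cite{HMN}. Cadambe and Jafar \cite{CJ} achieved the pre-log $K/2$ by coding over unboundedly many states, and they gave an example of inseparability with three users \cite{CJsep}. For symmetric fading distributions, ergodic alignment \cite{NGJV,Jafar} comes within a constant of $\frac K2\log P$ by pairing states that match to high precision.

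Much less is known when the number $L$ of states is limited. Real interference alignment achieves the pre-log $K/2$ for almost every constant channel \cite{MGMK,MA}, although not for rational gains \cite{EO,WSV}. These results leave an unspecified $o(\log P)$ term, so the pre-log does not distinguish one state from infinitely many. Constant-gap approximations are known for two users \cite{ETW} and, outside an outage set, for the $2\times2$ X channel \cite{NM} and the symmetric $K$-user channel \cite{OEN}.

The role of $L$ has been studied for vector space schemes over real channels. For $K=3$ they lose a fraction of order $1/L$ of the pre-log \cite{BT}. For $K\geq4$, Li and \"Ozg\"ur \cite{LO} bound this fraction below by order $L^{-1/2}$, with an improvement for small $L$, and note that the scheme of \cite{CJ} loses order $L^{-1/N}$, where $N=K^2-3K+1$. These converses do not apply to general codes.

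In this paper we determine the order of the loss for general codes, jointly in $L$ and $P$. For generic states,
\begin{equation}\label{eq:intro}
\text{sum-capacity}=\frac K2\log P-\Theta\left(\Big(\frac{(\log P)^N}{L}\Big)^{\frac1{N+1}}\right)+O(1).
\end{equation}
This formula covers the whole range from a constant channel to unlimited diversity. It gives the number of states needed for a bounded loss, and it gives the cost of separable coding.

The exponent can be anticipated as follows. After inputs and outputs are rescaled, $N$ free cross gains remain in each state. An integer polynomial in these gains, with degree $k$ and $k$-bit coefficients, carries about $k^{N+1}$ bits. Adding several such polynomials, each multiplied by a gain, costs about $k^N$ further bits. Since $L$ states can carry about $L\log P$ bits, one takes $k^{N+1}\approx L\log P$ and loses a fraction $1/k$ of the rate. The work lies in showing that no code does better, and that this count is attainable with constants that do not deteriorate as $L$ grows.

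Several ideas are borrowed. The converse uses the entropy sumset calculus (see \cite{KM}) and the method of Gowers, Green, Manners and Tao \cite{GGMT} of applying a fibring inequality at a minimizer. Raghavan \cite{Rag} used that method to control iterated sums, and it is related to Petridis's proof of Pl\"unnecke's inequality \cite{Pet}. The balance between degree and coefficient size appears in the work of Konyagin and {\L}aba \cite{KL} and of Conlon and Lim \cite{CL} on sums of transcendental dilates, a noiseless one-variable counterpart of our problem. The polynomial signal sets descend from \cite{CJ,MGMK}, and their analysis uses the energy method for random projections \cite{Kau}. For a single point, the separation estimate in Lemma~\ref{lem:sep} is a form of Amoroso's theorem \cite{Amo} that almost every point of $\mathbb C^N$ has transcendence type $N+1$. We need it for a growing number of points, and we prove that version directly.

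Section~\ref{sec:model} sets up the model and Section~\ref{sec:main} states the results. Section~\ref{sec:poly} develops the Diophantine estimates, and Section~\ref{sec:proofs} proves the theorems. Sections~\ref{sec:disc} and~\ref{sec:conc} contain comparisons and open problems.

\section{Channel Model and Preliminaries}\label{sec:model}

There are $K\geq3$ transmitter--receiver pairs with independent messages. In each channel use,
\[
\mathbf Y=\mathbf H\mathbf X+\mathbf Z,
\]
where $\mathbf H\in\mathbb C^{K\times K}$ and $\mathbf Z\sim\mathcal{CN}(0,I)$. The fading process is stationary and ergodic, and its current value is known at every node. All gains have modulus in $[1/A,A]$ for a fixed $A\geq2$. Every transmitted block of length $n$ has energy at most $nP$. We write $C_\Sigma(P)$ for the sum-capacity under vanishing average error probability, and we define the \emph{gap}
\[
\Delta(P)=\frac K2\log P-C_\Sigma(P).
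\]

\begin{definition}
An \emph{$L$-state IFC} has equiprobable fading states $\mathbf H(1),\dots,\mathbf H(L)$. It is \emph{generic} if the $LK^2$ entries of these matrices are drawn independently, each from a density on $\mathbb C$ that is bounded by $A$. The matrices are drawn once, before the code is designed.
\end{definition}

By sorting channel uses according to their state, the users can run any code for the $L$ parallel sub-channels. We use the words state and sub-channel interchangeably.

\begin{definition}
The \emph{separable sum-rate} $R_{\rm sep}(P)$ of an $L$-state IFC is the average of the sum-capacities of its sub-channels, maximized over power allocations with mean at most $P$ for each user.
\end{definition}

The cross links form a connected bipartite graph with $2K$ vertices and $K(K-1)$ edges. Fix a spanning tree. In each state, inputs and outputs can be rescaled so that the tree edges have gain one. The number of remaining edges is
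\[
N=K(K-1)-(2K-1)=K^2-3K+1 .
\]

\begin{definition}
A channel is in \emph{normal form} if
\begin{equation}\label{eq:normal}
Y_i=\theta_iX_i+\sum_{j\neq i}T_{ij}X_j+Z_i
\end{equation}
with unit noise and $T_{ij}=1$ on the tree. The other cross gains are listed as $T=(T_1,\dots,T_N)$.
\end{definition}

The scale factors have moduli in $[A^{-2K},A^{2K}]$. Hence the capacity region at power $P$ lies between those of the normal form at powers $P/C$ and $CP$, for a constant $C$. For a generic channel, condition on the tree gains. The variables $T_m(\ell)$ and $\theta_i(\ell)$ are then independent, and they obey the same bounds on modulus and density with a larger $A$. It therefore suffices to prove our results in normal form.

We use the following notation.
\begin{itemize}
\item Logarithms are to base 2, $\lambda=\log P$, and $(x)^+=\max(x,0)$.
\item The letters $c$ and $C$ denote positive constants that depend only on $K$ and $A$ and may change between occurrences. Numbered constants are fixed once chosen.
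\item For a polynomial $f$, $\|f\|_p$ is the $\ell_p$ norm of its coefficients, and $f(\ell)$ means $f(T(\ell))$.
\item For an integer $k\geq0$,
\[
\cP(k)=\{f\in\mathbb Z[x_1,\dots,x_N]:\ \deg f\leq k,\ \|f\|_1\leq2^k\}.
\]
Thus $\cP(k)\cP(k')\subseteq\cP(k+k')$, $\cP(k)\pm\cP(k)\subseteq\cP(k+1)$, and $|f(\ell)|\leq(2A)^k$ for $f\in\cP(k)$.
\end{itemize}

\section{Main Results}\label{sec:main}

\subsection{Sum-Capacity of Generic $L$-State IFCs}

Define
\[
\Gamma=\left(\frac{(\log P)^N}{L}\right)^{1/(N+1)} .
\]

\begin{theorem}\label{th:main}
There are constants $c,C>0$, depending only on $K$ and $A$, such that for every $L\geq1$ and $P\geq2$ a generic $L$-state IFC satisfies
\begin{equation}\label{eq:main}
c\,\Gamma-C\ \leq\ \frac K2\log P-C_\Sigma(P)\ \leq\ C\,\Gamma+C
\end{equation}
with probability at least $1-C(\log P)^{-2}$. The upper bound on the gap is achieved with equal rates for all users.
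\end{theorem}

\begin{remark}
For three users the gap has order $\sqrt{(\log P)/L}$. For four users it has order $((\log P)^5/L)^{1/6}$. In general $\Gamma/\log P=(L\log P)^{-1/(N+1)}$, so fading states and bits of signal-to-noise ratio are interchangeable resources for alignment.
\end{remark}

\subsection{Diversity Needed for a Bounded Gap}

The following is immediate from Theorem~\ref{th:main}.

\begin{corollary}\label{cor:div}
Let $L=L(P)$ and $P\to\infty$. If $L=\Omega((\log P)^N)$, then $|\Delta(P)|$ is bounded by a constant with probability tending to one. If $L=o((\log P)^N)$, then $\Delta(P)\to\infty$ in probability.
\end{corollary}

\subsection{Separability}

\begin{corollary}\label{cor:sep}
Fix $L$. Almost surely, for all sufficiently large $P$,
\[
c\,\Gamma\leq\Delta(P)\leq C\,\Gamma
\qquad\text{and}\qquad
c\,L^{\frac1{N+1}}\,\Gamma\leq\frac K2\log P-R_{\rm sep}(P)\leq C\,L^{\frac1{N+1}}\,\Gamma .
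\]
In particular, if $L$ exceeds a constant depending on $K$ and $A$, then $C_\Sigma(P)-R_{\rm sep}(P)$ has order $(\log P)^{N/(N+1)}$.
\end{corollary}

\subsection{An Outer Bound for Arbitrary Fading}

The converse comes from a bound that needs no genericity and allows any number of states.

\begin{theorem}\label{th:outer}
Consider any ergodic fading IFC in normal form with gains of modulus in $[1/A,A]$, and let $P\geq2$. Let $(R_1,\dots,R_K)$ be achievable and put $\delta=\frac K2\log P-\sum_jR_j$. Then $\delta+C\geq1$, and for every user $i$, every $k\geq1$ and every $f\in\cP(k)$,
\begin{equation}\label{eq:outer}
R_i\leq\E\log\big(1+P|\theta_i-f(T)|^2\big)+Ck(\delta+C).
\end{equation}
This holds even if the whole state sequence is known in advance.
\end{theorem}

\begin{remark}
A polynomial in $\cP(k)$ takes about $k^{N+1}$ bits to describe, but its cost in \eqref{eq:outer} is only linear in $k$. This linear dependence gives the sharp exponent in Theorem~\ref{th:main}.
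\end{remark}

\section{Integer Polynomials at the Fading States: Density and Separation}\label{sec:poly}

The converse needs the vectors $(f(\ell))_\ell$ to be dense, and the achievable scheme needs them to be separated. We prove density first and deduce separation from it. Throughout this section the channel is generic and in normal form, $\lambda$ exceeds a large constant, and $L\leq\lambda^N$.

\subsection{Counting}

For a set $S$ of states, let
\[
\cA(k,\rho)=\{f\in\cP(k):|f(\ell)|\leq\rho\text{ for all }\ell\in S\},\qquad \cA(k)=\cA(k,1).
\]

\begin{lemma}\label{lem:count}
For $k\geq1$,
\begin{equation}\label{eq:count1}
ck^{N+1}\leq\log|\cP(k)|\leq Ck^{N+1},\qquad|\cP(k+1)|\leq2^{Ck^N}|\cP(k)|.
\end{equation}
If $|S|\leq k^N$ and $j,\rho$ are constants, then
\begin{equation}\label{eq:count2}
|\cA(k+j,\rho)|\leq2^{Ck^N}|\cA(k)|.
\end{equation}
\end{lemma}

\begin{IEEEproof}
There are $M=\Theta(k^N)$ monomials of degree at most $k$. Coefficients in $\cP(k)$ have modulus at most $2^k$, and every choice of integers of modulus at most $2^k/M$ is allowed. This gives the first claim.

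Partition $\cP(k+j)$ as follows. Fix the $O(k^{N-1})$ coefficients of degree above $k$. Cover the $\ell_1$ ball of radius $2^{k+j}$ in $\mathbb R^M$ by $C^M$ balls of radius $2^{k-1}$. There are at most $2^{Ck^N}$ classes, and differences within a class lie in $\cP(k)$. This gives the second claim.

For \eqref{eq:count2}, also record which cell of diameter one contains $f(\ell)$, for each $\ell\in S$. The number of classes grows by at most $C^{|S|}$, and differences now lie in $\cA(k)$.
\end{IEEEproof}

\subsection{Two Typical Properties}

Let $\tau=C_0\log\lambda$, with $C_0$ chosen in the next proof. For a multi-index $v$, write $T^v=\prod_mT_m^{v_m}$ and $|v|=\sum_mv_m$.

\begin{definition}
A set $S$ of states is \emph{$k$-regular} if $k\geq\tau$, $|S|\leq k^N$, and
\begin{equation}\label{eq:reg}
\max_{|v|\leq k}\Big|\re\sum_{\ell\in S}\xi_\ell T(\ell)^v\Big|\geq2^{-k}\|\xi\|_\infty\qquad\text{for all }\xi\in\mathbb C^S.
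\end{equation}
\end{definition}

A $k$-regular set is $k'$-regular for every $k'\geq k$.

\begin{lemma}\label{lem:typ}
With probability at least $1-2\lambda^{-3}$, both of the following hold.
\begin{enumerate}
\item[(i)] For every $k\geq1$, nonzero $g\in\cP(k)$ and $m\leq N$, all values $g(\ell)$ are nonzero and
\begin{equation}\label{eq:ladder}
\sum_{\ell=1}^L\Big(\log\Big|\frac{\partial_mg(\ell)}{g(\ell)}\Big|-\tau\Big)^+\leq C_1k^{N+1}.
\end{equation}
\item[(ii)] Every set of $\nu\geq1$ states has a subset of size at least $7\nu/8$ that is $k$-regular for all $k\geq C_2\beta(\nu)$, where
\[
\beta(\nu)=\nu^{1/N}\log(2L/\nu)+\log\lambda .
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A bounded density on $\mathbb C$ gives $\E|T_m(\ell)-\alpha|^{-1}\leq C$ for every $\alpha\in\mathbb C$.

(i) The values are nonzero almost surely. Factoring $g$ as a polynomial in $x_m$ gives $\E|\partial_mg(\ell)/g(\ell)|\leq Ck$. Let $W$ be the left side of \eqref{eq:ladder}. By independence of the states, for large $C_0$,
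\[
\E\,2^W\leq(1+Ck2^{-\tau})^L\leq\exp(k\lambda^{-3})\leq1+\lambda^{-3}\exp(k).
\]
By Markov's inequality for $2^W-1$, \eqref{eq:ladder} fails with probability at most $\lambda^{-3}\exp(k)/(2^{C_1k^{N+1}}-1)$. By \eqref{eq:count1}, the sum over $g$, $m$ and $k$ is at most $\lambda^{-3}$ for large $C_1$.

(ii) We first show that
\begin{equation}\label{eq:negmom}
\E|F(\ell)|^{-1/d}\leq C\|F\|_\infty^{-1/d}
\end{equation}
for every nonzero complex polynomial $F$ of degree at most $d$ in each variable. In one variable, with roots $\alpha_r$,
\[
|F(x)|\geq2^{-d}\|F\|_\infty\prod_r\frac{|x-\alpha_r|}{\max(1,|\alpha_r|)} .
\]
The reciprocal of each factor has bounded expectation, so H\"older's inequality applies. The general case follows by integrating one variable at a time.

Fix an ordered set $S$ of $\nu$ states and put $d=\lceil(2\nu)^{1/N}\rceil$. For $\ell\in S$, choose $F_\ell$ of degree at most $d$ in each variable, with $\|F_\ell\|_\infty=1$, that vanishes at $T(\ell')$ and $\overline{T(\ell')}$ for all earlier $\ell'$. This is possible because $(d+1)^N>2\nu$, and $F_\ell$ can be chosen as a measurable function of the earlier points. Put
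\[
G_\ell=\big(x_1-\overline{T_1(\ell)}\big)F_\ell,\qquad y_\ell=|G_\ell(\ell)|=2|\im T_1(\ell)|\,|F_\ell(\ell)|.
\]
By \eqref{eq:negmom} and Cauchy--Schwarz, the expectation of $y_\ell^{-1/(4d)}$ given the earlier points is at most $C$. Hence $\E\prod_\ell y_\ell^{-1/(4d)}\leq C^\nu$. There are at most $(3L/\nu)^\nu$ sets of size $\nu$. So with probability at least $1-\lambda^{-3}$, every $S$ satisfies
\[
\sum_{\ell\in S}\log y_\ell\geq-4d\big(\nu\log(CL/\nu)+3\log\lambda\big)\geq-C\nu\beta(\nu).
\]

For $S'\subseteq S$, let $\vol(S')$ be the $2|S'|$-dimensional volume spanned by the real and imaginary parts of the vectors $(T(\ell)^v)_{|v|\leq Nd+1}$, $\ell\in S'$. These vectors have length at most $2^{Cd}$. Pair them with the real and imaginary parts of the coefficient vectors of the $G_\ell$, which also have length at most $2^{Cd}$. The resulting matrix is block triangular. Since $G_\ell$ vanishes at $\overline{T(\ell)}$, its $2\times2$ diagonal blocks have determinants of modulus $y_\ell^2/4$. Therefore
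\[
\vol(S)\geq2^{-C\nu\beta(\nu)}.
\]

Let $k=\lceil C_2\beta(\nu)\rceil$. For large $C_2$ we have $k\geq\max(Nd+1,\tau)$ and $k^N\geq\nu$. Suppose \eqref{eq:reg} fails for $S'\subseteq S$, with $\|\xi\|_\infty=|\xi_\ell|=1$. After a rotation of the two vectors of state $\ell$, one of them lies within $2^{Cd-k}$ of the span of the vectors of the other states. So
\[
\vol(S')\leq2^{Cd-k}\vol(S'\setminus\{\ell\}).
\]
Starting from $S$, remove such states for as long as possible. After $j$ removals, $2^{-C\nu\beta(\nu)}\leq2^{Cd\nu-kj}$. For large $C_2$ this forces $j\leq\nu/8$.
\end{IEEEproof}

For the rest of this section we assume (i) and (ii). They depend only on the cross gains.

\subsection{Density}

\begin{lemma}\label{lem:dense}
There is an integer $C_3$ with the following property. Let $S$ be $k$-regular, let $t_\ell\geq0$ satisfy $\sum_{\ell\in S}t_\ell\leq k^{N+1}$, and let $|z_\ell|\leq2^k$. Then some $f\in\cP(C_3k)$ satisfies $|f(\ell)-z_\ell|\leq2^{-t_\ell}$ for all $\ell\in S$.
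\end{lemma}

\begin{IEEEproof}
If approximation fails, the dual lattice has a short vector. We multiply that vector by integer polynomials until it contradicts regularity.

\emph{Step 1: a short dual vector.} Let $d=ak$, where $a$ is a large even constant. Until $a$ is chosen in Step 3, no constant depends on it. Let $M$ be the number of monomials of degree at most $d$. Fix a constant $b$ with $8M|S|A^d\leq2^{bd}$, and put $B=2^{(2b+3)d}$. On real polynomials of degree at most $d$, use the Euclidean norm
\[
\|f\|^2=B^{-2}\|f\|_2^2+\sum_{\ell\in S}4^{t_\ell}|f(\ell)|^2 .
\]
By \eqref{eq:reg} and duality, there is a real polynomial $f^*$ of degree at most $k$ with $f^*(\ell)=z_\ell$ on $S$ and $\|f^*\|_1\leq4^k|S|$. If the lattice of integer polynomials has covering radius at most one, then an integer $f$ with $\|f-f^*\|\leq1$ has $\|f\|_1\leq2^{Cd}$ and proves the lemma.

Suppose the covering radius exceeds one. For any lattice of rank $M$ in Euclidean space, the covering radius times the length of the shortest nonzero dual vector is at most $M/2$ \cite[Th.~2.2]{Ban}. So there is a nonzero linear functional $w$, taking integer values on integer polynomials, of the form
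\[
w(f)=\langle\epsilon,f\rangle+\re\sum_{\ell\in S}\xi_\ell f(\ell),\qquad\|\epsilon\|_2\leq M/B,\quad|\xi_\ell|\leq M2^{t_\ell}.
\]
Some monomial has $|w|\geq1$, so $\|\xi\|_\infty\geq2^{-bd}$. Define
\[
\Phi(\zeta,u)=\sum_{\ell\in S}(\log|\zeta_\ell|-u)^+,\qquad u_0=-(b+1)d .
\]
Then $\Phi(\xi,u_0)\leq k^{N+1}+(2b+1)d|S|\leq Cak^{N+1}$. We write $g\zeta$ for the vector $(g(\ell)\zeta_\ell)_{\ell\in S}$.

\emph{Step 2: one descent step.} Suppose that $u\geq u_0$, that $\|\zeta\|_\infty\geq2^{u_0-\tau}$, and that $\Phi=\Phi(\zeta,u)\geq4^{N+2}C_1$. Let $r\geq1$ be the largest integer with $C_1(2r+2)^{N+1}\leq\Phi/4$, so that $r^{N+1}=\Theta(\Phi)$. Put $u'=u+\log(6(2A)^r)$. We claim that some $g\in\cP(2r+2)$ satisfies
\begin{equation}\label{eq:step}
\Phi(g\zeta,u')\leq(1-\eta)\Phi,\qquad\|g\zeta\|_\infty\geq2^{u_0-\tau},
\end{equation}
where $\eta\in(0,\frac12]$ is a constant.

By \eqref{eq:count1} we can fix $\eta$ so that $2\eta\Phi<\log|\cP(r)|$. Let $s_\ell=\eta(\log|\zeta_\ell|-u)^+$. The values of $\cP(r)$ at state $\ell$ lie in a square of side $2(2A)^r$. Divide it into $\lfloor2^{s_\ell}\rfloor^2$ equal squares. By the pigeonhole principle, some nonzero $g_0\in\cP(r+1)$ has $|g_0(\ell)|\leq6(2A)^r2^{-s_\ell}$ on $S$. This $g_0$ satisfies the first inequality in \eqref{eq:step}.

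To obtain the second, we differentiate. Let $g_0,g_1,\dots,g_q$ be the divided derivatives $\partial^\alpha g_0/\alpha!$, where $\alpha$ increases by unit steps from $0$ to the exponent of a monomial of top degree in $g_0$. They are nonzero members of $\cP(2r+2)$, and $g_q$ is a nonzero integer. Each $g_{j+1}$ is a partial derivative of $g_j$ divided by a positive integer. So \eqref{eq:ladder} gives
\begin{equation}\label{eq:rung}
\Phi(g_{j+1}\zeta,u')\leq\Phi(g_j\zeta,u'-\tau)+\Phi/4 .
\end{equation}
Take the last $j$ for which $g_j$ satisfies the first inequality in \eqref{eq:step}. If $j=q$, then $\|g_j\zeta\|_\infty\geq\|\zeta\|_\infty$. Otherwise the left side of \eqref{eq:rung} exceeds $\Phi/2$. Then $\Phi(g_j\zeta,u'-\tau)>0$, which means $\|g_j\zeta\|_\infty>2^{u'-\tau}$. In both cases $g=g_j$ proves the claim.

\emph{Step 3: contradiction.} Apply Step 2 repeatedly from $(\xi,u_0)$ until $\Phi<4^{N+2}C_1$. Since $\Phi$ decreases geometrically, the values of $r$ sum to at most $Ca^{1/(N+1)}k$. Choose $a$ so large that this is a sufficiently small fraction of $d=ak$. The product $g$ of all the multipliers then lies in $\cP(d/2)$, and
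\[
2^{u_0-\tau}\leq\|g\xi\|_\infty\leq2^{u_0+d}=2^{-bd}.
\]
For $|v|\leq k$, the integer $w(gx^v)$ has modulus at most $M2^{d/2}/B+|S|A^d2^{-bd}<1$. It is therefore zero, and
\[
\Big|\re\sum_{\ell\in S}g(\ell)\xi_\ell T(\ell)^v\Big|\leq M2^{d/2}/B<2^{-(b+2)d}.
\]
By \eqref{eq:reg}, the left side is at least $2^{-k+u_0-\tau}\geq2^{-(b+2)d}$ for some $v$. This is a contradiction.
\end{IEEEproof}

Apply the lemma with each $z_\ell$ ranging over a grid of $\lceil2^{t_\ell}\rceil^2$ points of spacing $5\cdot2^{-t_\ell}$ in the square $[0,5)^2$. Under the same hypotheses on $S$ and $t$, we obtain a family
\begin{equation}\label{eq:family}
\cF(k,t)\subseteq\cA(C_3k,9),\qquad|\cF(k,t)|\geq2^{2\sum_\ell t_\ell}.
\end{equation}
Any two of its members differ by at least $3\cdot2^{-t_\ell}$ at some state with $t_\ell>0$.

\subsection{Separation}

\begin{lemma}\label{lem:sep}
If $S$ is $k$-regular, then every nonzero $g\in\cP(k)$ satisfies
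\[
\sum_{\ell\in S}\big(-\log|g(\ell)|\big)^+\leq C_4k^{N+1}.
\]
\end{lemma}

\begin{IEEEproof}
Let $k'=ak$ for a large integer constant $a$. Put $k''=C_3k'$ and $\sigma=\log(2(2A)^{k''})$. Suppose that
\[
\sum_{\ell\in S}(-\log|g(\ell)|-\sigma)^+\geq k'^{\,N+1}.
\]
Choose $t_\ell\geq0$, bounded by the corresponding terms, with sum $k'^{\,N+1}$. If $t_\ell>0$ and $q,q'\in\cP(k'')$, then $|g(\ell)(q-q')(\ell)|\leq2^{-t_\ell}$. Hence the polynomials $f+gq$, with $f\in\cF(k',t)$ and $q\in\cP(k'')$, are all distinct. They lie in $\cP(k''+k+1)$. By \eqref{eq:count1},
\[
2(ak)^{N+1}\leq\log\frac{|\cP(k''+k+1)|}{|\cP(k'')|}\leq Ca^Nk^{N+1},
\]
with $C$ independent of $a$. This is false for large $a$. So the sum in the lemma is at most $k'^{\,N+1}+\sigma|S|\leq C_4k^{N+1}$.
\end{IEEEproof}

The achievable scheme uses both estimates through the next bound. Put $\cB(k)=\cA(k+K,2KA)$.

\begin{lemma}\label{lem:energy}
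There is a constant integer $J\geq2$ such that, if $S$ is nonempty and $\lfloor k/C_3\rfloor$-regular, then $\log|\cA(k)|\geq ck^{N+1}$ and
\[
\sum_{0\neq g\in\cB(k)}\ \prod_{\ell\in S}|g(\ell)|^{-2/J}\leq2^{Ck^N}|\cA(k)|.
\]
\end{lemma}

\begin{IEEEproof}
Let $k_1=\lfloor k/C_3\rfloor$. By \eqref{eq:family} and \eqref{eq:count2}, $\log|\cA(k)|\geq2k_1^{N+1}-Ck^N$. This gives the first claim, because $k\geq\tau$ is large.

Assign to each nonzero $g\in\cB(k)$ the type $t$ with $t_\ell=\lfloor(-\log|g(\ell)|)^+\rfloor$. By Lemma~\ref{lem:sep}, a sufficiently large constant $J$ ensures $\frac2J\sum_\ell t_\ell\leq k_1^{N+1}$ for every type that occurs.

If $g$ has type $t$ and $t_\ell>0$, then $|g(\ell)|\leq2^{-2t_\ell/J}$. So the sums $f+g$, with $f\in\cF(k_1,2t/J)$ and $g$ of type $t$, are distinct. They lie in $\cA(k+K+1,2KA+9)$. By \eqref{eq:count2}, the number of polynomials of type $t$ is at most
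\[
2^{Ck^N}|\cA(k)|\,2^{-\frac4J\sum_\ell t_\ell}.
\]
Each contributes at most $2^{\frac2J\sum_\ell(t_\ell+1)}$. Summing over $t$ gives a further factor of at most $C^{|S|}\leq2^{Ck^N}$.
\end{IEEEproof}

\section{Proofs}\label{sec:proofs}

\subsection{Arbitrary Fading: Proof of Theorem \ref{th:outer}}

Fix a block length $n$ and a state sequence. The gains then act on $\mathbb C^n$ as commuting diagonal matrices.

\subsubsection{Entropy Calculus}

A \emph{source} $X$ is a random vector in $\mathbb C^n$ with finite second moment, together with Euclidean-valued side information $U_X$. We write $h(X)$ for the differential entropy of $X$ given $U_X$, divided by $n$. Sums of sources are formed from independent copies and keep all their side information. If $h(B)$ is finite, define
\[
e(X\to B)=h(X+B)-h(B)=\tfrac1nI(X;X+B\mid U_X,U_B)\geq0 .
\]
For diagonal matrices $a$ and $a'$,
\begin{align}
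e(aX\to aB)&=e(X\to B)\quad\text{if $a$ is invertible},\label{e0}\\
e(X\to B+B')&\leq e(X\to B),\label{e1}\\
e(X+X'\to B)&\leq e(X\to B)+e(X'\to B),\label{e2}\\
e(X\to B')&\leq e(X\to B)+e(B\to B'),\label{e3}\\
e((a+a')X\to B+B')&\leq e(aX\to B)+e(a'X\to B'),\label{e4}\\
e(-B\to B)&\leq2e(B\to B).\label{e5}
\end{align}
Here \eqref{e0} is a change of variables and \eqref{e1} is data processing. Inequality \eqref{e2} follows from \eqref{e1}. So does \eqref{e3}, since $h(X+B')\leq h(X+B+B')$. For \eqref{e4}, reveal both $aX+B$ and $a'X+B'$, which are independent given $X$ and the side information. For \eqref{e5}, take independent copies $B,B',B''$. Subadditivity for the pair $(B+B'',B'+B'')$ gives
\[
h(B+B'')+h(B'+B'')\geq h(B-B')+h(B'').
\]

\subsubsection{Misalignment}

A \emph{tuple} $\bX=(X_1,\dots,X_K)$ consists of independent sources with finite entropies. Put $I_i=\sum_{j\neq i}T_{ij}X_j$ and
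\[
H(\bX)=\sum_jh(X_j),\qquad\psi(\bX)=\frac1{K-1}\sum_i\sum_{j\neq i}\big[h(I_i)-h(T_{ij}X_j)\big].
\]
Every bracket is nonnegative. Moreover,
\begin{equation}\label{eq:psi}
\psi(\bX)=\sum_ih(I_i)-H(\bX)-\kappa,
\end{equation}
where $\kappa$ depends only on the gains and $|\kappa|\leq C$. Multiplying a tuple by an invertible diagonal matrix leaves $\psi$ unchanged, and it shifts $H$ by an amount that does not depend on the tuple.

For distinct $i,j,j'$, the definition gives $e(T_{ij'}X_{j'}\to T_{ij}X_j)\leq(K-1)\psi(\bX)$. Applying \eqref{e3} along walks in the spanning tree, we get
\begin{equation}\label{eq:tree}
e(X_{j'}\to X_j)\leq C\psi(\bX)\qquad\text{for all }j,j',
\end{equation}
including $j=j'$. If $T_m=T_{ij'}$, then receiver $i$ has a tree edge to some transmitter $j''\neq j'$, and $e(T_mX_{j'}\to X_{j''})\leq C\psi(\bX)$. With \eqref{e0}, \eqref{e3}, \eqref{e5} and \eqref{eq:tree}, this yields
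\begin{equation}\label{eq:gen}
e(aX_j\to X_j)\leq C\psi(\bX)\qquad\text{for all $j$ and }a\in\{1,-1,T_1,\dots,T_N\}.
\end{equation}

For independent tuples $\bX$ and $\bB$, let $\bX'$ be the tuple whose $j$th source is $X_j$ with side information $(U_{X_j},U_{B_j},X_j+B_j)$. The fibring inequality states that
\begin{equation}\label{eq:fibre}
\begin{split}
H(\bX+\bB)+H(\bX')&=H(\bX)+H(\bB),\\
\psi(\bX+\bB)+\psi(\bX')&\leq\psi(\bX)+\psi(\bB).
\end{split}
\end{equation}
The first line is the chain rule for $(X_j+B_j,X_j)$. For the second, apply the chain rule to $(I_i(\bX)+I_i(\bB),I_i(\bX))$. The first entry of this pair is a function of the vectors $X_j+B_j$, so
\[
h(I_i(\bX))+h(I_i(\bB))\geq h(I_i(\bX+\bB))+h(I_i(\bX')).
\]
Now sum over $i$ and use \eqref{eq:psi}.

\subsubsection{Polynomials in the Cross Gains}

Let $Z\sim\mathcal{CN}(0,I_n)$.

\begin{lemma}\label{lem:absorb}
Let $\tilde\bX$ be a tuple without side information, each of whose components contains an independent copy of $Z$ as a summand. For every $i$, $k\geq1$, $f\in\cP(k)$ and diagonal $\theta$,
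\[
e(\theta\tilde X_i\to\tilde X_i)\leq e\big((\theta-f(T))\tilde X_i\to Z\big)+Ck\big(\psi(\tilde\bX)+1\big).
\]
\end{lemma}

\begin{IEEEproof}
Put $\psi_0=\psi(\tilde\bX)$ and $G=\psi-H/k$.

\emph{Step 1: choice of side information.} Consider all tuples obtained by adding side information to $\tilde\bX$. On this class $G\geq-H(\tilde\bX)/k$. Choose a member $\bX$ with $G(\bX)\leq G(\tilde\bX)$ that is within $\iota=(N+3)^{-(3k+2)}$ of the infimum. Then
\begin{equation}\label{eq:loss}
\psi(\bX)\leq\psi_0,\qquad h(\tilde X_i)-h(X_i)\leq k\psi_0 .
\end{equation}
Let $\bB$ be any tuple and $a$ an invertible diagonal matrix. Apply \eqref{eq:fibre} to $a\bX$ and $\bB$. The tuple $(a\bX)'$ is $a$ times a member of our class, so $G((a\bX)')\geq G(a\bX)-\iota$. Hence
\begin{equation}\label{eq:mono}
G(\bB+a\bX)\leq G(\bB)+\iota .
\end{equation}

\emph{Step 2: growth.} Let $\bB_0=\bX$. Form $\bB_{r+1}$ by adding $N+3$ independent copies of $\bB_r$ with multipliers $1,1,-1,T_1,\dots,T_N$. Then $\bB_r$ is a sum of $(N+3)^r$ independent copies of $\bX$, each multiplied by a signed monomial in $T$. One of these monomials is $1$.

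Let $\rho_r=H(\bB_r)-H(\bX)$, which is a sum of $K$ nonnegative terms. For $r\leq3k+2$, repeated use of \eqref{eq:mono} gives $G(\bB_r)\leq G(\bX)+1$, and so
\[
\psi(\bB_r)\leq\psi_0+1+\rho_r/k .
\]
By \eqref{e2} and \eqref{eq:gen}, $\rho_{r+1}\leq\rho_r+C\psi(\bB_r)$. Thus $\rho_r+k(\psi_0+1)$ grows by a factor of at most $1+C/k$ at each step. Therefore
\begin{equation}\label{eq:rho}
\rho:=\rho_{3k+2}\leq Ck(\psi_0+1).
\end{equation}

\emph{Step 3: the polynomial.} Write $X=X_i$, and let $B$ be the $i$th source of $\bB_{3k+1}$. Each signed monomial of degree at most $k$ occurs at least $2^{2k}$ times in $B$. Indeed, at most $k+1$ steps produce the monomial and its sign, and each other step offers two choices of the multiplier $1$.

Let $X^{[p]}$ be a sum of $p$ copies of $X$, and put $q=2^k$. By \eqref{e1}, $e(X\to X^{[p]})$ is nonincreasing in $p$. Since $X^{[q+1]}$ is a partial sum of $B$,
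\[
q\,e(X\to X^{[q]})\leq\sum_{p=1}^qe(X\to X^{[p]})=h(X^{[q+1]})-h(X)\leq\rho .
\]
Write $f$ as a sum of at most $q$ signed monomials, with repetitions. To each, assign its own $q$ summands of $B$ that carry that monomial. By \eqref{e0}, \eqref{e1} and \eqref{e4},
\begin{equation}\label{eq:fB}
e(f(T)X\to B)\leq q\,e(X\to X^{[q]})\leq\rho .
\end{equation}

\emph{Step 4: return to $\tilde X_i$.} Revealing $U_X$ gives
\[
e(B\to\tilde X_i)\leq e(B\to X)=h(B+X)-h(X)\leq\rho,
\]
because $B+X$ is a partial sum of the $i$th source of $\bB_{3k+2}$. Also $e(Z\to\tilde X_i)\leq e(Z\to Z)=1$. The chain rule and \eqref{eq:loss} give the first line below. The others follow from \eqref{e2}--\eqref{e4} and \eqref{eq:fB}:
\begin{align*}
e(\theta\tilde X_i\to\tilde X_i)&\leq k\psi_0+e(\theta X\to\tilde X_i)\\
&\leq k\psi_0+e(\theta X\to B+Z)+\rho+1\\
&\leq k\psi_0+e\big((\theta-f(T))X\to Z\big)+2\rho+1 .
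\end{align*}
Removing the side information from $X$ can only increase the remaining $e$ term. The lemma now follows from \eqref{eq:rho}.
\end{IEEEproof}

\subsubsection{Converse}

Let $X_j$ now denote the codeword of user $j$, and let $r_j=I(X_j;Y_j)/n$ for the fixed state sequence. Put $\tilde X_j=X_j+Z_j'$ with fresh independent unit noises, and $\tilde I_i=\sum_{j\neq i}T_{ij}\tilde X_j$.

The power constraint gives $h(Y_i)\leq\lambda+C$. By \eqref{e3}, replacing one Gaussian noise by another whose variances are within constant factors changes $e$ by at most $C$. Hence
\begin{equation}\label{eq:two}
r_i\leq\lambda-h(\tilde I_i)+C,\qquad r_i\leq e(\theta_iX_i\to Z)\leq h(\tilde X_i)+C .
\end{equation}
Add these for all $i$ and use \eqref{eq:psi}. With $\delta'=\frac K2\lambda-\sum_jr_j$, we get
\begin{equation}\label{eq:psigap}
0\leq\psi(\tilde\bX)\leq2\delta'+C .
\end{equation}

Let $j$ be joined to receiver $i$ by a tree edge. Removing the other interferers and using \eqref{e3} and \eqref{eq:tree},
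\[
r_i\leq e(\theta_i\tilde X_i\to\tilde X_j)\leq e(\theta_i\tilde X_i\to\tilde X_i)+C\psi(\tilde\bX).
\]
Let $a_1,\dots,a_n$ be the diagonal entries of $\theta_i-f(T)$, and let $P_t$ be the power of user $i$ at time $t$. From $1+xy\leq(1+x)(1+y)$ and concavity,
\[
e\big((\theta_i-f(T))\tilde X_i\to Z\big)\leq\frac1n\sum_t\log\big(1+|a_t|^2(P_t+1)\big)\leq\frac1n\sum_t\log(1+P|a_t|^2)+\log3 .
\]
Lemma~\ref{lem:absorb} and \eqref{eq:psigap} now give
\[
r_i\leq\frac1n\sum_t\log(1+P|a_t|^2)+Ck(\delta'+C).
\]
Average this inequality and \eqref{eq:psigap} over the state sequence. By Fano's inequality, $R_j\leq\E r_j+o(1)$ for each $j$, so $\E\delta'\leq\delta+o(1)$. This proves Theorem~\ref{th:outer}.

\subsection{Generic $L$-State IFCs: Proof of Theorem \ref{th:main} and Corollary \ref{cor:sep}}

We may assume that $\lambda$ exceeds a large constant, since otherwise the probability statement is empty for large $C$.

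\subsubsection{Converse}

If $L>\lambda^N$, then $\Gamma<1$, and the bound $\delta\geq-C$ from Theorem~\ref{th:outer} suffices.

Let $L\leq\lambda^N$, so that $L^{1/N}\leq(L\lambda)^{1/(N+1)}$. On the event of Lemma~\ref{lem:typ}, some set $S$ of at least $7L/8$ states is $k$-regular for $k=\lceil C(L\lambda)^{1/(N+1)}\rceil$. Take any achievable rate tuple, and a user $i$ with $R_i\geq\lambda/2-\delta/K$.

Lemma~\ref{lem:dense} with $t_\ell=\lambda/2$ gives $f\in\cP(C_3k)$ such that $|\theta_i(\ell)-f(\ell)|^2\leq1/P$ on $S$. The logarithm in \eqref{eq:outer} is then at most $1$ on $S$, and at most $\lambda+Ck$ elsewhere. Hence
\[
\frac\lambda2-\frac\delta K\leq\frac\lambda8+Ck(\delta+C).
\]
This gives $\delta\geq c\lambda/k-C\geq c\,\Gamma-C$.

\subsubsection{Achievable Scheme}

Suppose first that $L\leq\lambda^N$, and condition on cross gains that satisfy Lemma~\ref{lem:typ}. Let $S$ be a nonempty $k_S$-regular set with
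\begin{equation}\label{eq:good}
k_S\leq c_1(|S|\lambda)^{1/(N+1)},
\end{equation}
where $c_1$ is a small constant. We construct a code on $S$, and then cover all states by such sets.

\emph{Choice of degree.} Let $J$ be as in Lemma~\ref{lem:energy}. Let $k$ be the largest integer with
\begin{equation}\label{eq:k}
2\log|\cA(k)|+C_5k^N\leq|S|\lambda/J .
\end{equation}
The constant $C_5$ is fixed below and does not depend on $c_1$. Maximality and \eqref{eq:count1} give $k\geq c(|S|\lambda)^{1/(N+1)}$. For small $c_1$, the set $S$ is therefore $\lfloor k/C_3\rfloor$-regular. Lemma~\ref{lem:energy} then gives $k\leq C(|S|\lambda)^{1/(N+1)}$. By maximality and \eqref{eq:count2},
\begin{equation}\label{eq:size}
J\log|\cA(k)|\geq|S|\lambda/2-Ck^N .
\end{equation}

\emph{Signals.} User $j$ draws $g_{j,1},\dots,g_{j,J}$ independently and uniformly from $\cA(k)$. In state $\ell\in S$ it sends
\[
X_j(\ell)=\frac{\sqrt P}{J}\sum_{r=1}^J\omega_r(\ell)\,g_{j,r}(\ell).
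\]
The weights $\omega_r(\ell)$ lie in the unit disc and are common to all users. Thus $|X_j(\ell)|^2\leq P$. Without noise, receiver $i$ observes
\[
\frac{\sqrt P}{J}\sum_{r=1}^J\omega_r(\ell)\big(\theta_i(\ell)g_{i,r}(\ell)+f_{i,r}(\ell)\big),\qquad f_{i,r}=\sum_{j\neq i}x_{ij}\,g_{j,r},
\]
where $x_{ij}\in\{1,x_1,\dots,x_N\}$ stands for the gain $T_{ij}$. Any difference of two possible values of $g_{i,r}$, or of $f_{i,r}$, lies in $\cB(k)$.

\emph{Minimum distance.} Define
\[
\mathcal E_i=\sum_{(g,f)\in\cB(k)^2\setminus\{0\}}\ \prod_{\ell\in S}|\theta_i(\ell)g(\ell)+f(\ell)|^{-2/J}.
\]
For complex $x,y$ we have $\E|\theta_i(\ell)x+y|^{-2/J}\leq C\max(|x|,|y|)^{-2/J}$. This follows from the bound on the modulus if $|y|\geq2A|x|$, and from the bound on the density otherwise. Lemma~\ref{lem:energy} and \eqref{eq:count2} give $\E\,\mathcal E_i\leq2^{Ck^N}|\cA(k)|^2$. Choose $C_5$ large. By Markov's inequality and \eqref{eq:k}, with probability at least $1-K2^{-k^N}$ over the direct gains,
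\begin{equation}\label{eq:Esmall}
P^{-|S|/J}\mathcal E_i\leq\frac1{4JK}\qquad\text{for all }i.
\end{equation}

Assume \eqref{eq:Esmall}, and draw the weights independently and uniformly from the unit disc. For any complex $y_1,\dots,y_J$,
\[
\Pr\Big[\Big|\sum_r\omega_r(\ell)y_r\Big|\leq P^{-1/2}\Big]\leq\prod_{r:\,y_r\neq0}(P|y_r|^2)^{-1/J}.
\]
To see this, note that the probability is at most $1$ and at most each $(P|y_r|^2)^{-1}$, and take a geometric mean. Call a nonzero $(g_r,f_r)_{r\leq J}\in\cB(k)^{2J}$ \emph{bad for $i$} if
\[
\Big|\sum_r\omega_r(\ell)\big(\theta_i(\ell)g_r(\ell)+f_r(\ell)\big)\Big|\leq P^{-1/2}\qquad\text{for all }\ell\in S.
\]
The expected number of such elements is at most $(1+P^{-|S|/J}\mathcal E_i)^J-1<1/K$. We can therefore fix weights for which no receiver has a bad element.

\emph{Rate.} Noiseless outputs that correspond to different values of $(g_{i,r})_r$ now differ by more than $1/J$ in some state. So $(g_{i,r})_r$ is determined by $Y_i$ together with the noise rounded to a grid of mesh $1/(2J)$. The rounded noise has entropy at most $C|S|\leq Ck^N$. By \eqref{eq:size},
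\begin{equation}\label{eq:rate}
I(X_i;Y_i)\geq|S|\lambda/2-C(|S|\lambda)^{N/(N+1)}.
\end{equation}
Independent random outer codes, decoded by treating interference as noise, achieve these rates simultaneously per use of the set $S$.

\emph{Covering all states.} Let $L\leq c_2\lambda^N$ for a small constant $c_2$. Apply Lemma~\ref{lem:typ}(ii) to the set of all states, then to the states left over, and so on. This partitions the states into sets $S_1,S_2,\dots$. If $\nu_j$ states remain before step $j$, then $\nu_j\leq8^{1-j}L$ and $|S_j|\geq7\nu_j/8$.

Put $\gamma=1/(N(N+1))$. Since $\nu^\gamma\log(2L/\nu)\leq CL^\gamma$ for $\nu\leq L$,
\[
\beta(\nu_j)\leq Cc_2^\gamma(\nu_j\lambda)^{1/(N+1)}+\log\lambda .
\]
So every $S_j$ satisfies \eqref{eq:good} when $c_2$ is small and $\lambda$ is large. The partition depends only on the cross gains. It has $O(\log\lambda)$ parts, each with $k^N\geq c\sqrt\lambda$. The whole construction therefore succeeds with probability at least $1-C\lambda^{-3}$. Summing \eqref{eq:rate} over the parts gives a geometric series. After division by $L$, each user has rate at least $\lambda/2-C\Gamma$.

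Finally, let $L>c_2\lambda^N$. Split the states in advance into blocks with sizes between $c_2\lambda^N/3$ and $c_2\lambda^N$, and apply the preceding scheme to each block. A successful block loses at most $C$ per state. By Markov's inequality, with probability at least $1-C\lambda^{-2}$, the failed blocks contain at most a fraction $1/\lambda$ of the states. Leaving them unused costs each user at most $1/2$ bit. This completes the proof of Theorem~\ref{th:main}.

\subsubsection{Separability}

Fix $L$. The failure probabilities in Theorem~\ref{th:main} are summable along $P=2^j$. The Borel--Cantelli lemma and the monotonicity of $C_\Sigma$ give the bounds on $\Delta(P)$ in Corollary~\ref{cor:sep}.

The same argument applies to each sub-channel alone. Almost surely, for all large $Q$, its sum-capacity at power $Q$ is
\[
\frac K2\log Q-\Theta\big((\log Q)^{N/(N+1)}\big).
\]
Uniform power allocation gives the required lower bound on $R_{\rm sep}$. For the upper bound, take any allocation $P_j(\ell)$ and raise all powers in state $\ell$ to $Q_\ell=P+\sum_jP_j(\ell)$. Then $Q_\ell\geq P$, and the mean of the $Q_\ell$ is at most $(K+1)P$. Concavity gives
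\[
R_{\rm sep}(P)\leq\frac K2\log\big((K+1)P\big)-c\lambda^{N/(N+1)}.
\]
Since $\lambda^{N/(N+1)}=L^{1/(N+1)}\Gamma$, the corollary follows.

\section{Discussion}\label{sec:disc}

The table compares the orders of three losses for $L\leq(\log P)^N$. The entry for vector space alignment is its loss in pre-log \cite{CJ,LO} multiplied by $\log P$.
\begin{center}
\begin{tabular}{lll}
\hline
Scheme & Loss & Loss for $K=3$\\
\hline
Separable coding (fixed $L$, large $P$) & $L^{1/(N+1)}\,\Gamma$ & $\sqrt{\log P}$\\
Vector space alignment & $\Gamma^{1+1/N}$ & $(\log P)/L$\\
Optimal joint coding & $\Gamma$ & $\sqrt{(\log P)/L}$\\
\hline
\end{tabular}
\end{center}
Separable coding resolves a polynomial from the digits of one received value. Vector space alignment resolves it from its values at many states, but makes no use of integer coefficients. The optimal scheme uses both kinds of information.

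Theorem~\ref{th:main} also determines weighted sum-rates to the same accuracy. From \eqref{eq:two} and $h(\tilde I_i)\geq h(\tilde X_j)-C$, we have $R_i+R_j\leq\log P+C$ for $i\neq j$. Fix positive weights $\mu_1\geq\dots\geq\mu_K$. If $\mu_1\geq\sum_{j>1}\mu_j$, these pairwise bounds show that serving user~1 alone is optimal to within a constant. Otherwise, for small $\epsilon>0$, no entry of $(\mu_j-\epsilon)_j$ exceeds the sum of the others. That vector is then a nonnegative combination of indicator vectors of pairs. Combining the pairwise bounds with \eqref{eq:main} gives
\[
\max\sum_j\mu_jR_j=\frac12\sum_j\mu_j\log P-\Theta(\Gamma)+O(1),
\]
with constants that also depend on the weights.

There is no conflict with the constant-gap result for the symmetric channel \cite{OEN}. There every $T_m$ equals one, so $f(T)$ is an integer and cannot approximate a typical direct gain in \eqref{eq:outer}. The unbounded loss comes from the free cross gains.

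\section{Conclusions}\label{sec:conc}

For generic $K$-user interference channels with $L$ fading states, we have determined the gap between the sum-capacity and $\frac K2\log P$ to within constant factors and an additive constant, uniformly in $L$ and $P$. A bounded gap requires order $(\log P)^{K^2-3K+1}$ states, and that many suffice. Once $L$ exceeds a constant, almost every such channel is inseparable at high power, and the advantage of joint coding is unbounded.

Our constants depend on $K$ and on the range of the gains. They are not optimized, so the results give orders of growth and no numerical estimates at moderate power. The leading coefficient of the gap, its dependence on $K$, and a matching formula for very unequal state probabilities are not determined here. Nor do the results settle the exact sum-capacity of the two-user hybrid channels of \cite{SSEP}, which is a question about the bounded term.

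\end{document}
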